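\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\PN}{{P(\N)}}
\newcommand{\roth}{{[\N]^{\aleph_0}}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}
\newcommand{\Split}{\mathsf{Split}}
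\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dict}[thm]{Dictionary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Splitting covers and semifilter trichotomy]{Splitting covers, the Hurewicz
property, and the strength of semifilter trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban and Zdomskyy deduced from semifilter trichotomy ($\fu<\fg$) that the
Hurewicz spaces are exactly the Menger spaces whose $\omega$-covers split into two
large covers. We characterize the latter spaces under a strictly weaker hypothesis,
which is also necessary for the characterization, and which suffices for the equality
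of the Menger and Scheepers properties. We then prove converses. The Tsaban--Zdomskyy
equality implies $\fb=\fu<\fd$ and near coherence of filters. Together with filter
dichotomy it is equivalent to $\fu<\fg$, and its form for pairs of spaces is
equivalent to $\fu<\fg$ outright.
\end{abstract}

\maketitle

\section{Introduction and basic facts}

By \emph{space} we mean a separable metrizable zero-dimensional space, and by
\emph{cover} a countable open cover. Arbitrary topological spaces are treated in
Remark \ref{general}. For the cardinals $\fb,\fd,\fr,\fu,\fg$ we refer to
\cite{BlassHBK}. Recall that $\fb\le\fd$ and $\fb\le\fr\le\fu$.

\subsection{Covering properties}
A space $X$ is \emph{Menger}, or $\sfin(\cO,\cO)$, if for all covers
$\cU_0,\cU_1,\dots$ of $X$ there are finite $\cF_n\sbst\cU_n$ such that each point of
$X$ lies in $\bigcup\cF_n$ for infinitely many $n$. It is \emph{Scheepers}, or
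$\ufin(\cO,\Omega)$, if we can arrange that each finite subset of $X$ is contained in
infinitely many sets $\bigcup\cF_n$. A set $Y\sbst X$ is \emph{Hurewicz in $X$} if we
can arrange that each point of $Y$ lies in $\bigcup\cF_n$ for almost all (that is, all
but finitely many) $n$. The space $X$ is \emph{Hurewicz}, or $\ufin(\cO,\Gamma)$, if it
is Hurewicz in itself.

We use the following standard facts freely. Compact sets are Hurewicz. A union of fewer
than $\fb$ sets, each Hurewicz in $X$, is Hurewicz in $X$. A union of fewer than $\fd$
compact sets is Menger.

A family of sets is \emph{large on $Y$} if each point of $Y$ lies in infinitely many of
its members. A cover of $X$ is an \emph{$\omega$-cover} if it does not have $X$ as a
member and each finite subset of $X$ is contained in one of its members. Every
$\omega$-cover of $X$ is large on $X$. For $Y\sbst X$, we write
$\Split(\Omega_X,\Lambda_Y)$ if each $\omega$-cover of $X$ can be partitioned into two
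families that are large on $Y$, and $\Split(\Lambda_X,\Lambda_Y)$ if the same is true
of each cover that is large on $X$. For $Y=X$, these are Scheepers' properties
$\Split(\Omega,\Lambda)$ and $\Split(\Lambda,\Lambda)$ \cite{coc1}.

\subsection{Combinatorial images}
We give $\PN$ the Cantor space topology, and write $\Fin$ and $\roth$ for the families
of finite and of infinite subsets of $\N$. Infinite sets are identified with their
increasing enumerations, so that the words \emph{bounded} and \emph{dominating} apply
to subsets of $\roth$. A family $S\sbst\roth$ is \emph{reaping} if for each $a\sbst\N$
there is $s\in S$ with $s\as a$ or $s\as\N\sm a$. A \emph{semifilter} is a nonempty
subset of $\roth$ closed under almost supersets, and $\langle S\rangle$ is the
semifilter generated by $S$. All filters contain the cofinite sets.

For a (strictly) increasing $h\in\NN$, the \emph{$h$-intervals} are the sets
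$I^h_n=[h(n),h(n+1))$. Put
\[ a/h=\{n : a\cap I^h_n\neq\emptyset\},\qquad S/h=\{a/h : a\in S\}. \]
We call $S/h$ a \emph{quotient} of $S$. The function $h$ is a \emph{slalom} for $S$ if
each member of $S$ meets almost all $h$-intervals. The following facts are elementary.
\be
\item[(E1)] $(a/g)/h=a/(g\circ h)$. A family $S$ is bounded if and only if it has a
slalom. For each $h$, $S$ is bounded if and only if $S/h$ is bounded.
\item[(E2)] If $S$ is unbounded and $J_n$ are nonempty finite sets with
$\min J_n\to\infty$, then some member of $S$ is disjoint from infinitely many $J_n$.
\item[(E3)] Reaping families are unbounded, and in particular have no infinite
pseudointersection. A reaping subfamily of a filter is a base for it, and that filter
is an ultrafilter. Quotients of reaping families, filters and ultrafilters are again
such.
\ee

\begin{dict}[Rec{\l}aw \cite{Rec94}, Tsaban \cite{split}]\label{dict}
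A space is Hurewicz (Menger) if and only if none of its continuous images in $\roth$ is
unbounded (dominating). A space with a reaping continuous image in $\roth$ does not
satisfy $\Split(\Lambda,\Lambda)$.
\end{dict}

\subsection{Semifilter trichotomy, restricted}
\emph{Semifilter trichotomy} asserts that each semifilter has a quotient which is the
cofinite filter, an ultrafilter, or $\roth$. It is equivalent to $\fu<\fg$
\cite{Laf92, Blass90}, and also to the assertion that \emph{each unbounded subset of
$\roth$ has a reaping quotient} \cite[Theorem 1.8]{TZ}. It implies \emph{filter
dichotomy}, the assertion that each unbounded filter has an ultrafilter as a quotient.
This in turn implies \emph{near coherence of filters} (NCF): For all ultrafilters
$U,U'$, there is $h$ with $U/h=U'/h$.

Under semifilter trichotomy, Zdomskyy \cite{SF1} proved that $\Split(\Lambda,\Lambda)$
is the Hurewicz property, and that all Menger spaces are Scheepers. Under the same
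hypothesis, Tsaban and Zdomskyy \cite[Theorems 3.4 and 5.1]{TZ} settled a revised
version of Hurewicz's problem by proving that
\begin{equation}\tag{H}
\ufin(\cO,\Gamma)=\sfin(\cO,\cO)\cap\Split(\Omega,\Lambda).
\end{equation}
These results are still used with their original hypothesis, for example in \cite{HSZ}.
We know of no earlier weakening of it. Aurichi, Maesano and Zdomskyy
\cite[Question 1.2]{AMZ} ask whether NCF suffices for all Menger spaces to be Scheepers.

We show that the following restriction of the trichotomy governs these results.

\begin{defn}
\emph{Compact reaping} is the statement: Each unbounded subset of $\roth$ which is a
union of at most $\fb$ compact sets has a reaping quotient.
\end{defn}

\begin{thm}\label{A}
The following assertions are equivalent.
\be
\item Compact reaping.
\item For each space $X$, the following are equivalent:
  \be
  \item $X$ satisfies $\Split(\Lambda,\Lambda)$;
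  \item $X$ is Menger and satisfies $\Split(\Omega,\Lambda)$;
  \item each union of at most $\fb$ compact subsets of $X$ is Hurewicz in $X$.
  \ee
\item \textup{(H)} holds for the spaces that are unions of at most $\fb$ compact sets.
\ee
These assertions imply $\fb=\fu<\fd$, NCF, and $\sfin(\cO,\cO)=\ufin(\cO,\Omega)$.
\end{thm}

Let $\fb^*$ be the least cardinal $\kappa$ such that each unbounded subset of $\roth$
has an unbounded subset of cardinality at most $\kappa$ \cite{EKY}. If $\fb^*=\fb$,
then (2)(c) says just that $X$ is Hurewicz. Semifilter trichotomy implies $\fb^*=\fb$,
so Theorem \ref{A} contains the results of \cite{SF1, TZ} quoted above. Its hypothesis
is strictly weaker than theirs.

\begin{thm}\label{B}
It is consistent that compact reaping holds, while filter dichotomy, and hence
semifilter trichotomy, fails.
\end{thm}

By Theorem \ref{A}, (H) implies compact reaping and all of its consequences. We also
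obtain exact converses.

\begin{thm}\label{C}
The following assertions are equivalent.
\be
\item Semifilter trichotomy.
\item For each Menger space $X$ and each $Y\sbst X$, the set $Y$ is Hurewicz in $X$ if
and only if $\Split(\Omega_X,\Lambda_Y)$ holds.
\item \textup{(H)} and filter dichotomy hold.
\item \textup{(H)} holds and $\fb^*=\fb$.
\ee
\end{thm}

Assertion (H) is the case $Y=X$ of (2). We have not been able to decide whether (H)
alone implies semifilter trichotomy; see Problem \ref{open}.

\section{Warm up: Four results in ZFC}

A sequence $U_0,U_1,\dots$ of open subsets of $X$ is \emph{large} if the set
\[ \Psi(x)=\{n : x\in U_n\} \]
is infinite for each $x\in X$. The letter $\Psi$ always denotes this map, for the
sequence under discussion. A bijectively enumerated large cover splits into two
families that are large on $Y$ if and only if $\Psi[Y]$ is not reaping. The map
$x\mapsto\Psi(x)/h$ also comes from a large sequence, namely that of the sets
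$\bigcup_{k\in I^h_n}U_k$.

The first lemma collects, in the form we need, arguments of the kind used in
\cite{SF1, TZ}.

\begin{lem}\label{basic}
Let $Y\sbst X$. Each large sequence in $X$ has the following properties.
\be
\item If $Y$ is Hurewicz in $X$, then there is an increasing $f$ such that, for each
$y\in Y$, the set $\Psi(y)$ meets $[n,f(n))$ for almost all $n$. In particular,
$\Psi[Y]$ is bounded.
\item If $X$ is Menger, then no quotient of $\Psi[X]$ is dominating.
\item If $Y$ is compact, then $\{a : (\exists y\in Y)\ \Psi(y)\sbst a\}$ is a compact
subset of $\roth$.
\item If $\Psi[X]$ is contained in an ultrafilter and $\Psi[Y]$ is reaping, then
$\Split(\Omega_X,\Lambda_Y)$ fails.
\ee
Moreover:
\be
\item[(5)] If $X$ is Menger and $\cU_0,\cU_1,\dots$ are covers of $X$, then there is a
large sequence with the following property. For each increasing $h$, there are finite
$\cF_n\sbst\cU_n$ such that $x\in\bigcup\cF_n$ whenever $n\in\Psi(x)/h$.
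\ee
\end{lem}
\begin{proof}
(1) Use the covers $\{U_k : k\ge n\}$, $n\in\N$.

(2) It suffices to treat $\Psi[X]$ itself. For each $n$, the sets
$\{x : |\Psi(x)\cap[0,m)|>n\}$, $m\in\N$, form an increasing cover. Menger's property
gives $g$ such that, for each $x$, $\Psi(x)(n)<g(n)$ for infinitely many $n$.

(3) If $a$ is not in this family, then $Y$ is covered by the sets $U_n$ with
$n\notin a$, and thus by finitely many of them. Hence a neighborhood of $a$ misses the
family.

(4) The set $\{n : U_n=X\}$ is contained in every member of $\Psi[Y]$, and is therefore
finite. It follows that $\{U_n : n\in\N\}\sm\{X\}$ is an $\omega$-cover. If it splits
into $\cV$ and $\cW$, both large on $Y$, then $\{n : U_n\in\cV\}$ witnesses that
$\Psi[Y]$ is not reaping.

(5) Write $\cU_n=\{U^n_l : l\in\N\}$. Let $f_x(n)$ be the least $m$ such that
$x\in\bigcup_{l\le m}U^k_l$ for all $k\le n$. Each $f_x$ is nondecreasing, and the sets
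$\{x : f_x(n)\le m\}$ are open. As $X$ is Menger, there is an increasing $g$ such that
the sets $\{x : f_x(n)\le g(n)\}$ form a large sequence. If $k\in\Psi(x)\cap I^h_n$,
then $f_x(n)\le f_x(k)\le g(h(n+1))$. Take $\cF_n=\{U^n_l : l\le g(h(n+1))\}$.
\end{proof}

By (1), if $Y$ is Hurewicz in $X$ then $\Split(\Lambda_X,\Lambda_Y)$ holds, and so does
$\Split(\Omega_X,\Lambda_Y)$. In particular, one inclusion in (H) holds in ZFC.

The next observation goes back to Galvin and Miller \cite{GM}.

\begin{lem}\label{modulus}
Let $\Fin\sbst X\sbst\PN$. For each large sequence in $X$, there is an increasing $h$,
with $h(j)>j$ for all $j$, such that for all $x\in X$ and all $j$,
\[ x\cap[j,h(j))=\emptyset\quad\Impl\quad\Psi(x)\cap[j,h(j))\neq\emptyset. \]
\end{lem}
\begin{proof}
For each $\sigma\sbst[0,j)$, pick $n_\sigma\ge j$ with $\sigma\in U_{n_\sigma}$. Take
$h(j)$ above all $n_\sigma$, and so large that $x\in U_{n_\sigma}$ whenever $x\in X$ and
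$x\cap[0,h(j))=\sigma$.
\end{proof}

A \emph{$\fb$-scale} is an unbounded $\le^*$-increasing sequence
$(b_\alpha)_{\alpha<\fb}$ of increasing functions, with $b_\alpha(k)>k$ for all $k$.
Fix one. A set $t\sbst\N$ is \emph{$f$-thin} if $|t\cap[0,f(n))|\le n$ for all $n$. The
$f$-thin sets form a compact family, and each infinite set has an infinite $f$-thin
subset.

Bartoszy\'nski and Shelah \cite{BaSh} proved that a $\fb$-scale together with $\Fin$ is
Hurewicz. We need a version with compact sets in place of points.

\begin{lem}\label{thin}
For each $\xi<\fb$, let $T_\xi$ be a compact family of $b_\xi$-thin sets. Then
$T=\Fin\cup\bigcup_{\xi<\fb}T_\xi$ is Hurewicz.
\end{lem}
\begin{proof}
Let $\cU_0,\cU_1,\dots$ be covers of $T$ by open subsets of $\PN$. For $m\le n$, choose
a finite $\cV_{m,n}\sbst\cU_m$ covering the compact set $[\N]^{\le n}$. By compactness,
there is $g(n)$ such that each $t$ with $|t\cap[0,g(n))|\le n$ lies in
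$\bigcup\cV_{m,n}$ for all $m\le n$. Choose $\beta$ such that
$A=\{n : g(n)\le b_\beta(n)\}$ is infinite. Let $\cW_m=\cV_{m,n}$, where $n$ is the
least element of $A$ with $n\ge m$.

Each point of $\Fin\cup\bigcup_{\xi\ge\beta}T_\xi$ lies in $\bigcup\cW_m$ for almost all
$m$. The set $\bigcup_{\xi<\beta}T_\xi$ is Hurewicz, so the same holds for its points
after we add finitely many members of $\cU_m$ to each $\cW_m$.
\end{proof}

The following is a variation on the Menger non-Hurewicz sets of \cite{SFH}.

\begin{prop}\label{bd}
If $\fb=\fd$, then there is a non-Hurewicz space of cardinality $\fb$ which is Menger
and satisfies $\Split(\Lambda,\Lambda)$.
\end{prop}
\begin{proof}
Take the $\fb$-scale to be dominating. Let $h_\alpha(0)=0$ and
$h_\alpha(n+1)=b_\alpha(h_\alpha(n))$. Put
\[ x_\alpha=\bigcup_n I^{h_\alpha}_{4n},\qquad X=\Fin\cup\{x_\alpha : \alpha<\fb\}. \]
For each increasing $h$ and all large enough $\alpha$, almost every $h_\alpha$-interval
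contains an $h$-interval. Then $x_\alpha$ contains infinitely many $h$-intervals, and
misses infinitely many. By the former, $\{\N\sm x : x\in X\}$ is unbounded, so $X$ is
not Hurewicz. By the latter, each compact subset of $\roth$ contains fewer than $\fd$
points of $X$. Thus $X$ is $\fd$-concentrated on $\Fin$, and hence Menger
\cite[Corollary 1.14]{MHP}.

Consider a large sequence in $X$, and let $h$ be as in Lemma \ref{modulus}. For each
$\beta<\fb$ there is $\beta'>\beta$ such that, for each
$x\in\Fin\cup\{x_\alpha : \alpha<\beta\}$, the set $\Psi(x)$ meets $[j,b_{\beta'}(j))$
for almost all $j$. Iterating $\omega$ times, we find $\delta<\fb$ such that
$h\le^*b_\delta$ and $h_\delta$ is a slalom for
$\Psi[\Fin\cup\{x_\alpha : \alpha<\delta\}]$.

Let $\alpha\ge\delta$. Almost every $h_\alpha$-interval contains a value of $h_\delta$,
so $x_\alpha$ misses infinitely many pairs of consecutive $h_\delta$-intervals. As
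$h\le^*b_\delta$, the set $\Psi(x_\alpha)$ meets both intervals in almost all of these
pairs. Therefore $\bigcup_nI^{h_\delta}_{2n}$ witnesses that $\Psi[X]$ is not reaping.
\end{proof}

\section{When compact reaping holds}

The proof of $\fb=\fu$ below is the one known from semifilter trichotomy
\cite{Blass90}. The new point is (2), which applies to families of any cardinality.

\begin{lem}\label{main1}
Assume compact reaping. Then $\fb=\fu<\fd$. Let $U$ be an ultrafilter with a base of
cardinality $\fb$.
\be
\item If $S\sbst\roth$ is an unbounded union of at most $\fb$ compact sets, then
$U/h\sbst\langle S/h\rangle$ for some $h$.
\item If no quotient of $Y\sbst\roth$ is dominating, then $Y/h\sbst U/h$ for some $h$.
\item For each ultrafilter $U'$, there is $h$ with $U'/h=U/h$.
\ee
\end{lem}
\begin{proof}
There is an unbounded filter with a base of cardinality $\fb$
\cite[Theorem 9.10]{BlassHBK}. Some quotient of this base is reaping, and is thus a base
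for an ultrafilter. Hence $\fu=\fb$. If $\fb=\fd$, then the space in Proposition
\ref{bd} has an unbounded continuous image of cardinality $\fb$, and thus a reaping
continuous image. This contradicts Dictionary \ref{dict}.

(1) Let $B$ be a base for $U$ of cardinality $\fb$. The family
$S'=\{s\cup u : s\in S,\ u\in B\}$ is a union of at most $\fb$ compact sets. It is
unbounded: Given $h$, some $s\in S$ misses infinitely many $h$-intervals, and by (E2),
some $u\in B$ misses infinitely many of these. Choose $h$ with $S'/h$ reaping. As
$S'\sbst U$, the family $S'/h$ is a base for $U/h$, and (1) follows.

(2) For each $\alpha<\fb$, choose an increasing $f_\alpha$ which is not dominated by any
member of $Y/b_\alpha$, and let $g_\alpha(n)=f_\alpha(2n)$. Each $g_\alpha$-thin set is
coinfinite, and each of its infinite almost subsets dominates $f_\alpha$. Thus
\[ K_\alpha=\Bigl\{\N\sm\bigcup_{n\in t}I^{b_\alpha}_n :
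   t\text{ is $g_\alpha$-thin}\Bigr\} \]
is a compact subset of $\roth$, and $y\cap s$ is infinite for all $y\in Y$ and
$s\in K_\alpha$.

The family $S=\bigcup_{\alpha<\fb}K_\alpha$ is unbounded. Indeed, given $h$, the range
of some $b_\alpha$ misses infinitely many $h$-intervals. Then infinitely many sets
$I^{b_\alpha}_n$ contain an $h$-interval, and we take for $t$ an infinite
$g_\alpha$-thin set of such indices $n$.

By (1), there is $h$ with $U/h\sbst\langle S/h\rangle$. For $y\in Y$, the set $y/h$ has
infinite intersection with each member of $S/h$, and so with each member of $U/h$.
Therefore $y/h\in U/h$.

(3) If some quotient of $U'$ is dominating, then $U'$ has an unbounded subset of
cardinality $\fb$, and (1) gives $U/h\sbst U'/h$. Otherwise, (2) gives $U'/h\sbst U/h$.
In both cases the two ultrafilters are equal.
\end{proof}

The ultrafilter $U$ is fixed for the rest of this section. By (3), compact reaping
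implies NCF: Given ultrafilters $U',U''$, let $U'/g=U/g$, and apply (3) to $U''/g$ and
the ultrafilter $U/g$, which also has a base of cardinality $\fb$.

\begin{thm}\label{Sch}
Assume compact reaping. Then $\sfin(\cO,\cO)=\ufin(\cO,\Omega)$.
\end{thm}
\begin{proof}
Let $\cU_0,\cU_1,\dots$ be covers of a Menger space $X$, and take a large sequence as in
Lemma \ref{basic}(5). By Lemmas \ref{basic}(2) and \ref{main1}(2), there is $h$ with
$\Psi[X]/h\sbst U/h$. Any finitely many sets $\Psi(x)/h$ have infinite intersection, so
the finite families $\cF_n$ associated with $h$ are as required.
\end{proof}

\begin{prop}\label{pairs}
Assume compact reaping. Let $X$ be Menger, and let $Y\sbst X$ not be Hurewicz in $X$.
If $Y$ is a union of at most $\fb$ compact sets, or if semifilter trichotomy holds, then
$\Split(\Omega_X,\Lambda_Y)$ fails.
\end{prop}
\begin{proof}
Apply Lemma \ref{basic}(5) to covers witnessing that $Y$ is not Hurewicz in $X$. For the
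resulting large sequence, $\Psi[Y]$ has no slalom. By Lemmas \ref{basic}(2) and
\ref{main1}(2), we may pass to a quotient and assume that $\Psi[X]$ is contained in an
ultrafilter.

The unbounded family $\Psi[Y]$ has a reaping quotient $\Psi[Y]/h$. Under semifilter
trichotomy this is immediate. In the other case, the family of all supersets of members
of $\Psi[Y]$ is a union of at most $\fb$ compact sets by Lemma \ref{basic}(3), and we
apply compact reaping to it. Now use Lemma \ref{basic}(4) for the map
$x\mapsto\Psi(x)/h$.
\end{proof}

\begin{thm}\label{char}
Assume compact reaping. For each space $X$, the following are equivalent.
\be
\item $X$ satisfies $\Split(\Lambda,\Lambda)$.
\item $X$ is Menger and satisfies $\Split(\Omega,\Lambda)$.
\item Each union of at most $\fb$ compact subsets of $X$ is Hurewicz in $X$.
\item Each subset of $X$ of cardinality at most $\fb$ is Hurewicz in $X$.
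\ee
\end{thm}
\begin{proof}
$(1\Impl2)$ Only Menger's property needs a proof. A dominating continuous image of $X$
has an unbounded subset of cardinality $\fb$, and therefore a reaping quotient. This
quotient is again a continuous image of $X$, contradicting Dictionary \ref{dict}.

$(2\Impl3)$ This follows from Proposition \ref{pairs}, and $(3\Impl4)$ is trivial.

$(4\Impl1)$ Consider a large sequence in $X$. By Lemma \ref{basic}(1), all subsets of
$\Psi[X]$ of cardinality at most $\fb$ are bounded. The same is then true in each
quotient of $\Psi[X]$, so no quotient is dominating. Choose $h$ with
$\Psi[X]/h\sbst U/h$. If $\Psi[X]$ were reaping, then $\Psi[X]/h$ would be a base for
$U/h$. It would contain a base of cardinality at most $\fb$, and such a base is
unbounded, a contradiction.
\end{proof}

Condition (4) gives the following, which was proved in \cite{SF1} under $\fu<\fg$.

\begin{cor}
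Assume compact reaping. Then $\Split(\Lambda,\Lambda)$ is preserved by unions of fewer
than $\fb$ subspaces.\hfill\qed
\end{cor}

\begin{rem}\label{general}
The proofs of Theorem \ref{Sch}, Proposition \ref{pairs} and the implication
$(2\Impl3)$ of Theorem \ref{char} use no assumption on the topology, since every open
cover of a Menger space has a countable subcover. These statements thus hold for
arbitrary topological spaces, as does the Tsaban--Zdomskyy theorem
\cite[Theorem 5.1]{TZ}.
\end{rem}

\section{When compact reaping fails}

From an unbounded family $S$ without reaping quotients we build a space in which all
large covers split. The family $S$ itself need not be such a space, since it has many
continuous images that are not quotients. We use instead sets lying deep inside the gaps
of members of $S$, arranged in $\fb$ layers according to their depth. For a given cover,
the deep layers are controlled by $S$, and the others by the Hurewicz property.

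Until the end of the proof of Lemma \ref{main2}, assume that $\fb=\fr<\fd$. Fix a
reaping family $\{r_\alpha : \alpha<\fb\}$, and choose the $\fb$-scale so that
$r_\alpha$ meets $[k,b_\alpha(k))$ for all $\alpha$ and $k$. Let $S\sbst\roth$ be
unbounded and have no reaping quotient.

\begin{lem}\label{near}
For each infinite $Z\sbst\N$ and all large enough $\gamma<\fb$, each $s\in S$ meets
$[z,b_\gamma(z))$ for infinitely many $z\in Z$.
\end{lem}
\begin{proof}
It suffices to find one such $\gamma$. Assume that for each $\gamma$, some
$s_\gamma\in S$ misses $[z,b_\gamma(z))$ for almost all $z\in Z$. Let $h$ enumerate $Z$.
If $n$ is large and $s_\gamma$ meets $I^h_n$, then $h(n+1)>b_\gamma(h(n))$, so
$r_\gamma$ meets $I^h_n$. Thus $s_\gamma/h\as r_\gamma/h$ for all $\gamma$, and $S/h$ is
reaping, a contradiction.
\end{proof}

For $\alpha<\fb$, $m\in\N$, $s\in S$ and $t\sbst\N$, define
\begin{align*}
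J_\alpha(m)&=\bigl[\min\{k : b_\alpha(k)\ge m\},\ b_\alpha(b_\alpha(m))\bigr],\\
N_\alpha(s)&=\{m : s\cap J_\alpha(m)=\emptyset\},\\
\varphi_\alpha(t)&=\bigcup_{m\in t}[m,b_\alpha(m)),\\
D_\alpha&=\{t\sbst\N : b_\alpha(m)<m'\text{ whenever $m<m'$ are in $t$}\},\\
E_\alpha&=\{t\in D_\alpha : (\exists s\in S)\ t\sbst N_\alpha(s)\}.
\end{align*}
The map $\varphi_\alpha\colon\PN\to\PN$ is continuous and sends finite sets to finite
sets. The family $D_\alpha$ is compact, and all members of $\varphi_\alpha[D_\alpha]$
are coinfinite. Also, $\min J_\alpha(m)\to\infty$ as $m\to\infty$.

\begin{lem}\label{main2}
Let $T_\alpha\sbst E_\alpha$ for $\alpha<\fb$, and let
\[ Y=\Fin\cup\bigcup_{\alpha<\fb}\varphi_\alpha[T_\alpha]\ \sbst\ X\ \sbst\
   \Fin\cup\bigcup_{\alpha<\fb}\varphi_\alpha[D_\alpha]. \]
Assume that for each $\alpha<\fb$:
\be
\item[(i)] for each $s\in S$, each infinite subset of $N_\alpha(s)$ has an infinite
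subset in $T_\alpha$;
\item[(ii)] $\varphi_\alpha[T_\alpha]$ is Hurewicz in $X$.
\ee
Then $Y$ is not Hurewicz in $X$, and $\Split(\Lambda_X,\Lambda_Y)$ holds.
\end{lem}
\begin{proof}
The sets $\{x\in X : n\notin x\}$ form a large sequence, with $\Psi(x)=\N\sm x$. Given
an increasing $h$, choose $\alpha$ such that
\[ M=\{m : [m,b_\alpha(m))\text{ contains an $h$-interval}\} \]
is infinite. By (E2), there is $s\in S$ with $M\cap N_\alpha(s)$ infinite. By (i), this
set has an infinite subset $t\in T_\alpha$. Then $\varphi_\alpha(t)\in Y$ contains
infinitely many $h$-intervals. Thus $\Psi[Y]$ has no slalom, and by Lemma
\ref{basic}(1), $Y$ is not Hurewicz in $X$.

Now consider an arbitrary large sequence in $X$. We will find disjoint sets
$a_0,a_1\sbst\N$, each having infinite intersection with $\Psi(y)$ for all $y\in Y$. Let
$h$ be as in Lemma \ref{modulus}, and choose $\beta$ such that
$J=\{j : h(j)\le b_\beta(j)\}$ is infinite.

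For each $\gamma<\fb$, the set
$Y_\gamma=\Fin\cup\bigcup_{\alpha<\gamma}\varphi_\alpha[T_\alpha]$ is Hurewicz in $X$ by
(ii). Let $f_\gamma$ be the function given for it by Lemma \ref{basic}(1), with
$f_\gamma(m)>m$ for all $m$. Define
\[ p_\gamma(0)=0,\qquad p_\gamma(n+1)=f_\gamma(h(p_\gamma(n))). \]
As $\fb<\fd$, there is an infinite $Z\sbst J$ whose enumeration is not dominated by any
of the functions $n\mapsto p_\gamma(2n)$. For each $\gamma$, the set $Z$ then misses
infinitely many $p_\gamma$-intervals. Thinning $Z$, we may also assume that the
intervals $[z,h(z))$, $z\in Z$, are pairwise disjoint. Partition $Z$ into infinite sets
$Z_0,Z_1$, and fix $\gamma\ge\beta$ satisfying Lemma \ref{near} for both.

If $Z$ misses $I^{p_\gamma}_n$ and $m=h(p_\gamma(n))$, then $[m,f_\gamma(m))$ is a
subinterval of $I^{p_\gamma}_n$ disjoint from all intervals $[z,h(z))$, $z\in Z$. Hence
there are disjoint $a_0,a_1$ such that each $a_i$ contains
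\be
\item[(a)] infinitely many intervals of the form $[m,f_\gamma(m))$, and
\item[(b)] all intervals $[z,h(z))$ with $z\in Z_i$.
\ee
By (a), $\Psi(y)\cap a_i$ is infinite for all $y\in Y_\gamma$.

It remains to consider $y=\varphi_\alpha(t)$, where $\alpha\ge\gamma$ and
$t\sbst N_\alpha(s)$ for some $s\in S$. There are infinitely many $z\in Z_i$ such that
$s$ meets $[z,b_\gamma(z))$ and
\[ h(z)\le b_\beta(z)\le b_\gamma(z)\le b_\alpha(z). \]
For such $z$, we claim that $y$ misses $[z,b_\alpha(z))$. Otherwise, there is $m\in t$
with $m<b_\alpha(z)$ and $z<b_\alpha(m)$. Then $[z,b_\alpha(z))\sbst J_\alpha(m)$, which
is impossible because $s$ meets the first interval and misses the second. Thus $y$
misses $[z,h(z))$, and so $\Psi(y)$ meets $[z,h(z))$. By (b), $\Psi(y)\cap a_i$ is
infinite.
\end{proof}

\begin{thm}\label{counter}
Assume that compact reaping fails. Then there is a non-Hurewicz space which is Menger,
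satisfies $\Split(\Lambda,\Lambda)$, and is a union of at most $\fb$ compact sets.
\end{thm}
\begin{proof}
If $\fb=\fd$, use Proposition \ref{bd}. If $\fb<\min\{\fd,\fr\}$, take any unbounded
subset of $\roth$ of cardinality $\fb$.

Assume that $\fb=\fr<\fd$. Let $S=\bigcup_{\xi<\fb}K_\xi$, with each $K_\xi$ compact, be
unbounded and have no reaping quotient. Put
\[ T_{\alpha,\xi}=\{t\in D_\alpha : t\text{ is $b_\xi$-thin and }
   (\exists s\in K_\xi)\ t\sbst N_\alpha(s)\}. \]
This family is compact, as the projection of a closed subset of $\PN\times K_\xi$. Let
\[ T_\alpha=\bigcup_{\xi<\fb}T_{\alpha,\xi},\qquad
   X=Y=\Fin\cup\bigcup_{\alpha<\fb}\varphi_\alpha[T_\alpha]. \]
Condition (i) of Lemma \ref{main2} holds, since each infinite set has an infinite
$b_\xi$-thin subset in $D_\alpha$. By Lemma \ref{thin}, the set $\Fin\cup T_\alpha$ is
Hurewicz. Its image under $\varphi_\alpha$ is a Hurewicz subspace of $X$, and this gives
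(ii). Thus $X$ is not Hurewicz and satisfies $\Split(\Lambda,\Lambda)$. It is a union of
$\fb<\fd$ compact sets, and is therefore Menger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
$(1\Impl2)$ is Theorem \ref{char}, $(2\Impl3)$ is immediate, and $(3\Impl1)$ follows
from Theorem \ref{counter}. For the last assertion, use Lemma \ref{main1} and Theorem
\ref{Sch}.
\end{proof}

It follows that the theorem of Zdomskyy and that of Tsaban and Zdomskyy have equivalent
conclusions.

\begin{cor}\label{H}
\textup{(H)} holds if and only if $\ufin(\cO,\Gamma)=\Split(\Lambda,\Lambda)$. Each of
these equalities implies $\fb=\fu<\fd$, NCF, and $\sfin(\cO,\cO)=\ufin(\cO,\Omega)$.
\end{cor}
\begin{proof}
By Theorem \ref{counter}, each equality implies compact reaping. Apply Theorem \ref{A}.
\end{proof}

\section{Semifilter trichotomy revisited}

\begin{lem}\label{FD}
Compact reaping and filter dichotomy together imply $\fb^*=\fb$.
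\end{lem}
\begin{proof}
Let $S\sbst\roth$ be unbounded, and let $D$ be the set of pointwise maxima of nonempty
finite subsets of $S$. It suffices to find an unbounded subset of $D$ of cardinality at
most $\fb$. This is clear if $D$ is dominating. Otherwise, take an increasing $g$ not
dominated by any member of $D$, and let $g_\alpha=\max\{g,b_\alpha\}$.

Fix $\alpha<\fb$. The sets $[f<g_\alpha]=\{n : f(n)<g_\alpha(n)\}$, $f\in D$, form a base
for a filter. This filter is unbounded, since a slalom $h$ for it would make
$n\mapsto g_\alpha(h(n+1))$ a bound for $D$. By filter dichotomy and Lemma
\ref{main1}(3), some quotient of it is an ultrafilter with a base of cardinality $\fb$.
Hence there is $D_\alpha\sbst D$, of cardinality at most $\fb$, such that the sets
$[f<g_\alpha]$, $f\in D_\alpha$, have no infinite pseudointersection.

If $f^*$ bounds $D_\alpha$, then $[f^*<g_\alpha]\as[f<g_\alpha]$ for all
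$f\in D_\alpha$. Thus $[f^*<g_\alpha]$ is finite, and $b_\alpha\le^*f^*$. It follows
that $\bigcup_{\alpha<\fb}D_\alpha$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
$(1\Impl2)$ Use Proposition \ref{pairs} and Lemma \ref{basic}(1).

$(2\Impl1)$ Taking $Y=X$ gives (H). By Theorem \ref{A}, $\fb=\fr<\fd$. If semifilter
trichotomy fails, then there is an unbounded $S\sbst\roth$ with no reaping quotient.
Apply Lemma \ref{main2} with
\[ T_\alpha=E_\alpha,\qquad X=\Fin\cup\bigcup_{\alpha<\fb}\varphi_\alpha[D_\alpha]. \]
Condition (i) is clear, and (ii) holds because $\varphi_\alpha[T_\alpha]$ is contained
in a compact subset of $X$. The space $X$ is a union of fewer than $\fd$ compact sets,
so it is Menger. The resulting pair $Y\sbst X$ contradicts (2).

$(1\Impl3)$ We have seen that (1) implies (H), and filter dichotomy is a special case of
(1).

$(3\Impl4)$ By Theorem \ref{A}, compact reaping holds. Apply Lemma \ref{FD}.

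$(4\Impl1)$ Each unbounded $S\sbst\roth$ has an unbounded subset of cardinality $\fb$.
By compact reaping, that subset has a reaping quotient, and hence so does $S$.
\end{proof}

\section{Compact reaping without semifilter trichotomy}

We prove Theorem \ref{B}. Mildenberger and Shelah \cite{MS} separated NCF from filter
dichotomy by iterating Matet forcings associated with stable ordered-union ultrafilters,
using Eisworth's preservation theorem. We follow their approach, but use these forcings
only at stages of cofinality $\omega_1$, to keep the small subsets of a certain
unbounded family bounded. At all other stages we use Miller forcing, which secures
compact reaping.

\subsection{The forcing notions}
Conditions in \emph{Miller forcing} are nonempty trees of finite increasing sequences in
which each node extends to a \emph{splitting} node, one with infinitely many immediate
successors. This forcing is proper and preserves P-points \cite{Miller}.

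A \emph{block sequence} is a sequence $q=(q_n)$ of nonempty finite subsets of $\N$ with
$\max q_n<\min q_{n+1}$. Let $\FU(q)$ be the set of nonempty finite unions of its terms,
and write $q'\sqsubseteq^*q$ if almost all terms of $q'$ are in $\FU(q)$. Each countable
$\sqsubseteq^*$-descending chain has a lower bound. By Hindman's theorem \cite{Hindman},
for each $q$ and each $B\sbst\Fin$, there is $q'$ such that $\FU(q')\sbst\FU(q)$ and
$\FU(q')$ is contained in $B$ or disjoint from it.

An ultrafilter $\cU$ on $\Fin\sm\{\emptyset\}$ is a \emph{stable ordered-union
ultrafilter} if it has a base of sets $\FU(q)$, and any countably many $q$ with
$\FU(q)\in\cU$ have a $\sqsubseteq^*$-lower bound of the same kind. Its \emph{core}
$\Phi(\cU)$ is the filter generated by the sets $\bigcup q$ with $\FU(q)\in\cU$. The
forcing $\bbM(\cU)$ consists of the pairs $(s,q)$ with $s\in\Fin$ below $q_0$ and
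$\FU(q)\in\cU$. Here $(s',q')$ extends $(s,q)$ if $s\sbst s'$,
$s'\sm s\in\FU(q)\cup\{\emptyset\}$, and $\FU(q')\sbst\FU(q)$. This forcing is
$\sigma$-centered, and it adds an infinite pseudointersection of $\Phi(\cU)$. For a
filter $F$ and a finite-to-one $f\in\NN$, write $f(F)=\{a : f^{-1}[a]\in F\}$.

\begin{thm}[Eisworth \cite{Eis}]\label{Eis}
Let $\cU$ be a stable ordered-union ultrafilter and $U$ a P-point. Assume that there is
no finite-to-one $f$ with $f(\Phi(\cU))\sbst f(U)$. Then $U$ generates a P-point after
forcing with $\bbM(\cU)$.
\end{thm}

\subsection{The iteration}
Let the ground model $V$ satisfy the Continuum Hypothesis, and fix a P-point $U\in V$.
Put $E=\{k<\omega_2 : \cf(k)\neq\omega_1\}$. We define a countable support iteration
$(\bbP_k)_{k\le\omega_2}$, and write $V_k$ for the extension by $\bbP_k$. For $k\in E$,
the $k$th iterand is Miller forcing. For $k\notin E$, it is $\bbM(\cU_k)$, where $\cU_k$
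is defined below.

All iterands are proper and have cardinality $\aleph_1$. Thus cardinals are preserved,
and $V_k$ satisfies the Continuum Hypothesis for $k<\omega_2$. If $\cf(k)>\omega$, then
each real of $V_k$ lies in an earlier model $V_j$. Each $\omega_1$-sequence of reals in
$V_{\omega_2}$ lies in some $V_k$, $k<\omega_2$. We will ensure that each iterand
preserves the P-point generated by $U$. By the iteration theorem of Blass and Shelah
\cite{BlSh87}, $U$ then generates a P-point in each $V_k$, $k\le\omega_2$. We denote
this P-point by $U$ as well.

By the usual bookkeeping, choose increasing functions $h_k\in V_k$, $k\in E$, listing
all increasing functions of $V_{\omega_2}$. Fix in $V$ a bijection $\nu$ from the set of
finite increasing sequences onto $\N$. For $k\in E$, let $m_k\in V_{k+1}$ be the Miller
real, and put
\[ x_k=\bigcup_{l\in\N}I^{h_k}_{\nu(m_k\restriction l)}. \]

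Call a sequence $p=(p_n)$ of nonempty finite sets \emph{admissible} if $\min p_n\ge n$
for all $n$. Subsequences of admissible sequences are admissible. Say that $p$
\emph{avoids} an interval $[i,l)$ of ordinals if, for each $k\in E\cap[i,l)$, almost all
terms of $p$ are disjoint from $x_k$. Along with the definition of the iteration, we
prove by induction on $l\in E$ that the following is forced.
\be
\item[$(*_l)$] For each $i\le l$, each admissible $p\in V_i$ has a subsequence in $V_l$
that avoids $[i,l)$.
\ee
This is trivial for $i=l$, so assume that $i<l$.

\subsubsection*{Case 1: $\cf(l)=\omega$}
Take $i=l_0<l_1<\cdots$ cofinal in $l$, with $l_1,l_2,\dots$ successor ordinals. Working
in $V_l$, choose successive subsequences of $p$, the $n$th of them in $V_{l_n}$ and
avoiding $[i,l_n)$. Take a diagonal subsequence.

\subsubsection*{Case 2: $l=k+1$, $k\in E$}
By $(*_k)$, we may assume that $p\in V_k$ avoids $[i,k)$. It suffices to show that
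infinitely many terms of $p$ are disjoint from $x_k$. Say that a node $\tau$
\emph{codes} the interval $I^{h_k}_{\nu(\tau)}$. Given a Miller condition $T$, pick a
splitting node $\sigma\in T$. For each large enough $n$, the set $p_n$ misses the
intervals coded by $\sigma$ and its initial segments. Only finitely many nodes code
intervals meeting $p_n$, so $\sigma$ has an immediate successor $\sigma'\in T$ that is
an initial segment of none of them. The restriction of $T$ to the nodes comparable with
$\sigma'$ forces $p_n\cap x_k=\emptyset$.

\subsubsection*{Case 3: $l=k+1$, $\cf(k)=\omega_1$}
Here we define $\cU_k$. Fix in $V$ a continuous increasing sequence
$(j_\xi)_{\xi<\omega_1}$ cofinal in $k$, with $j_0=0$ and each $j_{\xi+1}$ a successor
ordinal. All $j_\xi$ are in $E$.

Consider the quadruples $(B,f,i,p)\in V_k$ such that $B\sbst\Fin$, $f$ is
finite-to-one, $i<k$, and $p\in V_i$ is admissible. Each of them lies in some
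$V_{j_\xi}$, where the Continuum Hypothesis holds. By bookkeeping in $V$, we can list
them as $(B_\xi,f_\xi,i_\xi,p^\xi)$, $\xi<\omega_1$, so that the $\xi$th quadruple is
given by a $\bbP_{j_\xi}$-name and $i_\xi\le j_\xi$. By $(*_{j_\xi})$, choose a
$\bbP_{j_\xi}$-name for a subsequence $\mu_\xi=(\mu_\xi(z))_{z\in\N}$ of $p^\xi$ that
avoids $[i_\xi,j_\xi)$.

We construct block sequences $q^\xi\in V_{j_\xi}$ such that:
\be
\item[(a)] $q^\xi\sqsubseteq^*q^\eta$ for $\eta<\xi$;
\item[(b)] $\FU(q^{\xi+1})$ is contained in $B_\xi$ or disjoint from it, and
$f_\xi[\bigcup q^{\xi+1}]\notin f_\xi(U)$;
\item[(c)] for $\eta<\xi$, the sequence $(\mu_\eta(z) : z\in\bigcup q^\xi)$ avoids
$[i_\eta,j_\xi)$.
\ee
The recursion is carried out in $V$, on names. Thus the sequences
$(q^\eta)_{\eta<\xi}$ and $(\mu_\eta)_{\eta\le\xi}$ belong to $V_{j_\xi}$.

Let $q^0$ be arbitrary. For a limit ordinal $\xi$, let $q^\xi\in V_{j_\xi}$ be a
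$\sqsubseteq^*$-lower bound of the earlier block sequences. Then (c) is inherited from
the earlier stages, by continuity of $(j_\xi)$.

Given $q^\xi$, work in $V_{j_\xi}$. By Hindman's theorem, there is $q$ such that
$\FU(q)\sbst\FU(q^\xi)$ and $\FU(q)$ is contained in $B_\xi$ or disjoint from it. Pass
to a subsequence on which the sets $f_\xi[q_n]$ are pairwise disjoint, and then to its
even or its odd terms, so that $f_\xi[\bigcup q]\notin f_\xi(U)$. Enumerate the ordinals
$\eta\le\xi$ as $\eta_0,\eta_1,\dots$, with repetitions allowed, and put
\[ w_n=\bigcup\{\mu_{\eta_e}(z) : e\le n,\ z\in q_n\}. \]
The sequence $(w_n)$ is admissible and lies in $V_{j_\xi}$. By $(*_{j_{\xi+1}})$, there
is an infinite $N\in V_{j_{\xi+1}}$ such that $(w_n)_{n\in N}$ avoids
$[j_\xi,j_{\xi+1})$. Let $q^{\xi+1}=(q_n)_{n\in N}$. Clearly, (a) and (b) hold. In (c),
for $\eta\le\xi$, the interval $[j_\xi,j_{\xi+1})$ is avoided by the choice of $N$. The
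interval $[i_\eta,j_\xi)$ is avoided by the induction hypothesis if $\eta<\xi$, and by
the choice of $\mu_\xi$ if $\eta=\xi$.

Let $\cU_k$ be generated by the sets $\FU(q)$, where $q$ is a tail of some $q^\xi$. By
(a) and (b), $\cU_k$ is a stable ordered-union ultrafilter in $V_k$, and it satisfies
the hypothesis of Theorem \ref{Eis}. Hence $\bbM(\cU_k)$ preserves $U$. It adds an
infinite set $Z$ with $Z\as\bigcup q^\xi$ for all $\xi$. By (c), for each $\eta$, the
subsequence $(\mu_\eta(z) : z\in Z)$ of $p^\eta$ avoids $[i_\eta,k)$. Since $k\notin E$,
this proves $(*_{k+1})$.

\subsection{The final model}

\begin{proof}[Proof of Theorem \ref{B}]
Work in $V_{\omega_2}$. The family $U\cap V$ is a base for an ultrafilter, so
$\fb=\fu=\aleph_1$.

Apply $(*_l)$ with $i=0$ and $p_n=\{n\}$. For each $l\in E$, the sets $\N\sm x_k$ with
$k\in E$, $k<l$, have an infinite pseudointersection. Thus all subsets of cardinality
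$\aleph_1$ of the family $\{\N\sm x_k : k\in E\}$ are bounded. The whole family is
unbounded, because $x_k$ contains infinitely many $h_k$-intervals. Therefore
$\fb^*>\fb$. By Lemma \ref{FD}, it remains only to prove compact reaping.

Let $S\sbst\roth$ be an unbounded union of $\aleph_1$ compact sets. The sequence of
their codes lies in $V_k$ for some $k\in E$. The statement that a given function is a
slalom for a given compact set is $\Pi^1_1$, and thus absolute. Hence $S\cap V_k$ is
unbounded in $V_k$. We claim that for each $u\in U\cap V$, there is $s\in S\cap V_k$
with $s/m_k\as u/m_k$. Since $U\cap V$ is reaping, this will show that $S/m_k$ is
reaping.

The claim follows from the density argument of Blass \cite{Blass89}. In $V_k$, let $T$
be a Miller condition. Choose an increasing $g$ such that, for each $n$:
\be
\item[(i)] $u$ meets $I^g_n$;
\item[(ii)] each splitting node $\sigma\in T$ with entries below $g(n)$ has a proper
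extension to a splitting node $\tau(\sigma,n)\in T$ whose new entries lie in $I^g_n$.
\ee
By (E2), there is $s\in S\cap V_k$ such that
$L=\{n : s\cap(I^g_n\cup I^g_{n+1})=\emptyset\}$ is infinite. Start with one splitting
node of $T$, and close under the operations $\sigma\mapsto\tau(\sigma,n)$, $n\in L$,
wherever they are defined. The initial segments of the resulting nodes form a condition
$T'\sbst T$. It forces that, for almost all $j$, $m_k(j)\in I^g_n$ for some $n\in L$.
For such $j$ and $n$, if $s$ meets $[m_k(j),m_k(j+1))$, then this interval contains
$I^g_{n+1}$, and thus meets $u$. Hence $T'$ forces $s/m_k\as u/m_k$.
\end{proof}

In this model $\fc=\aleph_2$, so Theorem \ref{A} gives the following.

\begin{cor}
It is consistent with $\fg\le\fu$ that all Menger spaces are Scheepers, that
$\Split(\Lambda,\Lambda)=\sfin(\cO,\cO)\cap\Split(\Omega,\Lambda)$, and that
\textup{(H)} holds for all spaces of cardinality less than $\fc$.\hfill\qed
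\end{cor}

We do not know whether (H) holds for all spaces in this model. By Theorems \ref{counter}
and \ref{char}, (H) is equivalent to the conjunction of compact reaping and the
following reflection statement: Each non-Hurewicz space $X$ has a subset of cardinality
$\fb$ that is not Hurewicz in $X$. By Theorem \ref{C}, all that separates (H) from
$\fu<\fg$ is the corresponding statement for unbounded sets.

\begin{prob}\label{open}
Does \textup{(H)} imply $\fb^*=\fb$? Equivalently, does it imply semifilter trichotomy?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMZ} L. Aurichi, F. Maesano and L. Zdomskyy, \emph{A density counterpart of the
Scheepers covering property}, arXiv:2510.11033.

\bibitem{BaSh} T. Bartoszy\'nski and S. Shelah, \emph{Continuous images of sets of
reals}, Topology Appl. \textbf{116} (2001), 243--253.

\bibitem{Blass89} A. Blass, \emph{Applications of superperfect forcing and its
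relatives}, in: Set Theory and its Applications, Lecture Notes in Math. \textbf{1401},
Springer, 1989, 18--40.

\bibitem{Blass90} A. Blass, \emph{Groupwise density and related cardinals}, Arch. Math.
Logic \textbf{30} (1990), 1--11.

\bibitem{BlassHBK} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BlSh87} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann.
Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{EKY} K. Eda, M. Kada and Y. Yuasa, \emph{The tightness about sequential fans
and combinatorial properties}, J. Math. Soc. Japan \textbf{49} (1997), 181--187.

\bibitem{Eis} T. Eisworth, \emph{Forcing and stable ordered-union ultrafilters},
J. Symbolic Logic \textbf{67} (2002), 449--464.

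\bibitem{GM} F. Galvin and A. Miller, \emph{$\gamma$-sets and other singular sets of
real numbers}, Topology Appl. \textbf{17} (1984), 145--155.

\bibitem{HSZ} V. Haberl, P. Szewczak and L. Zdomskyy, \emph{Concentrated sets and the
Hurewicz property}, arXiv:2511.09320.

\bibitem{Hindman} N. Hindman, \emph{Finite sums from sequences within cells of a
partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{Laf92} C. Laflamme, \emph{Equivalence of families of functions on the natural
numbers}, Trans. Amer. Math. Soc. \textbf{330} (1992), 307--319.

\bibitem{MS} H. Mildenberger and S. Shelah, \emph{The near coherence of filters
principle does not imply the filter dichotomy principle}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 2305--2317.

\bibitem{Miller} A. Miller, \emph{Rational perfect set forcing}, Contemp. Math.
\textbf{31} (1984), 143--159.

\bibitem{Rec94} I. Rec{\l}aw, \emph{Every Lusin set is undetermined in the point-open
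game}, Fund. Math. \textbf{144} (1994), 43--54.

\bibitem{coc1} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory},
Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{split} B. Tsaban, \emph{The combinatorics of splittability}, Ann. Pure Appl.
Logic \textbf{129} (2004), 107--130.

\bibitem{MHP} B. Tsaban, \emph{Menger's and Hurewicz's Problems: Solutions from ``The
Book'' and refinements}, Contemp. Math. \textbf{533} (2011), 211--226.

\bibitem{TZ} B. Tsaban and L. Zdomskyy, \emph{Combinatorial images of sets of reals and
semifilter trichotomy}, J. Symbolic Logic \textbf{73} (2008), 1278--1288;
arXiv:math/0604536.

\bibitem{SFH} B. Tsaban and L. Zdomskyy, \emph{Scales, fields, and a problem of
Hurewicz}, J. Eur. Math. Soc. \textbf{10} (2008), 837--866.

\bibitem{SF1} L. Zdomskyy, \emph{A semifilter approach to selection principles},
Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

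\end{thebibliography}

\end{document}
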